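\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Tan}{\mathcal{T}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Tri}{\operatorname{Tri}}

\begin{document}

\title[Isometries between extreme boundaries]{Extending isometries between the extreme boundaries of von Neumann algebras and JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We show that a surjective isometry between connected open sets of extreme points of the closed unit balls of two JB$^*$-triples is the restriction of a unique surjective real linear isometry. This determines all surjective isometries between the full sets of extreme points. It also implies that surjective isometries between the sets of partial isometries of von Neumann algebras always have real linear extensions.
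\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

How small can a subset of a Banach space be if its metric is still to determine the linear structure? By a theorem of P. Mankiewicz \cite{Mank}, any connected open set suffices. D. Tingley \cite{Ting} asked whether the unit sphere does. F.J. Fern\'andez-Polo and A.M. Peralta \cite{FP} answered his question for von Neumann algebras, M. Mori and N. Ozawa \cite{MO} did so for unital C$^*$-algebras, and a solution for all Banach spaces appears in the recent preprint \cite{OAI}. We deal here with a set which is usually much thinner than the sphere. Write $\B_X$ for the closed unit ball of $X$, and $\partial_X$ for its \emph{extreme boundary}, that is, the set of extreme points of $\B_X$. When does a surjective isometry $\Delta:\partial_X\to\partial_Y$ extend to a real linear isometry from $X$ onto $Y$?\smallskip

This question is discussed by M. Cueto-Avellaneda and A.M. Peralta in \cite{CP20}. Some restriction on the spaces is needed, since every permutation of the vertices of the real cube is an isometry for the supremum norm. For operator algebras and Jordan structures, extension theorems are available for the following sets of extreme points:
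\begin{enumerate}[$\checkmark$]
\item unit spheres of Hilbert spaces (G.G. Ding \cite{Ding});
\item unitary groups of von Neumann algebras, which exhaust the extreme boundary when the algebras are finite (O. Hatori and L. Moln\'ar \cite{HM});
\item connected components of unitary groups of unital C$^*$-algebras (O. Hatori \cite{Hat}, who also found that extension from the whole group can fail);
\item sets of unitaries of JBW$^*$-algebras (M. Cueto-Avellaneda and A.M. Peralta \cite{CP22}), and their components in unital JB$^*$-algebras (the same authors with Y. Enami, D. Hirota and T. Miura \cite{CEHMP}).
\end{enumerate}
Related theorems concern projections \cite{Mori} and minimal tripotents \cite{Per23}.\smallskip

As far as we know, the question has remained open for infinite von Neumann algebras, and nothing was known about the non-unitary isometries of an infinite dimensional Hilbert space. The results on unitaries rest on the reflections $u\mapsto vu^*v$, which need not preserve the extreme boundary when $v$ is not unitary. The results on spheres do not apply, because $\Delta$ is not defined on the sphere. In this paper we settle the question for all JB$^*$-triples, a class containing every space in the above list. The main result is an analogue of Mankiewicz's theorem: \emph{a surjective isometry between non-empty connected relatively open subsets of $\partial_E$ and $\partial_F$ extends uniquely to a surjective real linear isometry from $E$ onto $F$} (Theorem \ref{t main}). It follows that the metric space $\partial_E$, when non-empty, determines $E$, and that all its surjective isometries extend precisely when it is connected (Corollary \ref{c global}). For a von Neumann algebra this happens if and only if the algebra is finite (Corollary \ref{c Cstar}). The obstruction disappears when all partial isometries, or all tripotents of a JBW$^*$-triple, are taken into account (Theorem \ref{t tripotents}).\smallskip

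Our strategy comes from \cite{FP}. There, an isometry is shown to permute the maximal faces of the ball. These faces are governed by minimal partial isometries of the bidual, where the isometry is not defined, and the extension is finally assembled from convex combinations of unitaries. The first step relies on the convex subsets of the sphere, and $\partial_E$ contains no segment. The new observation is that midpoints can take over the role of convexity. For a suitable angular metric, nearby extreme points in a common maximal face are almost midpoints of a single pair of extreme points, and conversely the midpoints of a pair lie in a common face. This gives a local correspondence between faces (Theorem \ref{t faces}).\smallskip

Some further ideas are borrowed. Functionals are recovered from distances to faces, as in \cite{MO}. Proposition \ref{p param} is a Jordan version of the parametrization of contractive matrices in \cite{DKW}. Proposition \ref{p midpoints} combines excision of pure states \cite{AAP} with an ultrapower argument like the one in \cite{FP}. The averaging in Theorem \ref{t main} is L.A. Harris's proof of the Russo--Dye theorem \cite{Har}. No solution of Tingley's problem, and none of the listed extension theorems, is used in the proofs.

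\section{Metric properties of the faces of the extreme boundary}

We first collect the background. A \emph{JB$^*$-triple} \cite{Kaup} is a complex Banach space $E$ with a continuous product $\{x,y,z\}$ which is symmetric and bilinear in $x,z$, is conjugate linear in $y$, and satisfies the Jordan triple identity. Writing $L(x,y)z=\{x,y,z\}$, one also requires that $L(x,x)$ be hermitian with non-negative spectrum and that $\|\{x,x,x\}\|=\|x\|^3$. A \emph{JBW$^*$-triple} is a JB$^*$-triple with a predual. A C$^*$-algebra is a JB$^*$-triple for $\{x,y,z\}=\frac12(xy^*z+zy^*x)$, and its \emph{tripotents}, the solutions of $\{p,p,p\}=p$, are its partial isometries. All triples below are non-zero. We put
$$Q(x)y=\{x,y,x\},\qquad B(x,x)=I-2L(x,x)+Q(x)^2,$$
and $\Phi(x)=\{\rho\in\B_{E^*}:\rho(x)=1\}$ for $x\in\B_E$. Extreme points of $\B_{E^*}$ will be called \emph{atoms}. Since $\Phi(x)$ is a weak$^*$ compact face, it is the weak$^*$ closed convex hull of the atoms in it. We shall use the following known facts.

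\begin{enumerate}[(F1)]
\item $\|\{x,y,z\}\|\le\|x\|\|y\|\|z\|$ \cite{FR86}. The ultrapowers and the bidual of $E$ are JB$^*$-triples containing $E$ as a subtriple \cite{Din}, and the product of $E^{**}$ is separately weak$^*$ continuous \cite{BT}.

\item A tripotent $p$ splits $E$ into the eigenspaces $E_j(p)$ of $L(p,p)$ for the eigenvalues $j/2$, $j=0,1,2$. The associated projections $P_j(p)$ are contractive, $P_2(p)=Q(p)^2$ and $P_0(p)=B(p,p)$. The \emph{Peirce rules} state that $\{E_i,E_j,E_k\}\subseteq E_{i-j+k}$, read as $\{0\}$ when $i-j+k\notin\{0,1,2\}$, and that $\{E_2,E_0,E\}=\{E_0,E_2,E\}=\{0\}$. The operator $\lambda^2P_2(p)+\lambda P_1(p)+P_0(p)$ is an isometry for $|\lambda|=1$, and $\|x+z\|=\max\{\|x\|,\|z\|\}$ for $x\in E_2(p)$, $z\in E_0(p)$. The space $E_2(p)$ is a JB$^*$-algebra with unit $p$, product $x\circ y=\{x,p,y\}$ and involution $Q(p)$. See \cite[\S1]{FR85}. Tripotents are ordered by $p\le w\Leftrightarrow w-p\in E_0(p)$.

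\item If $x\in\B_E$ and $P_2(p)x=p$, then $P_1(p)x=0$. For $p\neq0$, the set $\Phi(p)$ consists of the states of $E_2(p)$ composed with $P_2(p)$ \cite[Lemma 1.6, Proposition 1]{FR85}.

\item For $z\in E$, the element $P_2(p)\{z,z,p\}$ is positive in $E_2(p)$, and it vanishes only if $z\in E_0(p)$ (\cite[Lemma 1.5]{FR85}, \cite{Per15}).

\item Each atom $\varphi$ has a \emph{support}, a non-zero tripotent $e\in E^{**}$ with $P_2(e)x=\varphi(x)e$ for all $x\in E^{**}$ \cite[Proposition 4]{FR85}. By (F3), if $\|x\|\le1$ and $\varphi(x)=1$, then $x=e+P_0(e)x$.

\item Both the real and the complex extreme points of $\B_E$ are the tripotents $v$ with $B(v,v)=0$, that is, with $E_0(v)=\{0\}$ \cite{KU,BKU}. Hence $\partial_E$ is closed, and $\partial_E\subseteq\partial_{E^{**}}$ by (F1).

\item For $\|a\|<1$, the spectrum of $B(a,a)$ lies in $(0,\infty)$, and
$$g_a(x)=a+B(a,a)^{1/2}\bigl(I+L(x,a)\bigr)^{-1}x$$
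is a biholomorphic map of the open unit ball with inverse $g_{-a}$ \cite{Kaup}.
\end{enumerate}

By (F1), $g_a$ is holomorphic on a neighbourhood of $\B_E$, and so it is a homeomorphism of $\B_E$. It preserves $\partial_E$. Indeed, let $v\in\partial_E$ and suppose that $g_a(v)+\lambda z\in\B_E$ for $|\lambda|\le1$. Then $v$ is the mean of $g_{-a}(g_a(v)+\lambda z)$ over the circle $|\lambda|=1$. As $v$ is extreme, this function of $\lambda$ is constant, and $z=0$. Note also that, for a tripotent $p$ and $|\alpha|<1$,
\begin{equation}\label{eq Bergman}
B(\alpha p,\alpha p)^{1/2}=(1-|\alpha|^2)P_2(p)+(1-|\alpha|^2)^{1/2}P_1(p)+P_0(p).
\end{equation}

For $v\in\partial_E$, let $\Tan_v=E_1(v)\oplus iE_2(v)_{sa}$. This is the kernel of the real linear projection $\Pi_v=\frac12(Q(v)^2+Q(v))$. Given $X\in\Tan_v$, put $u=\frac12P_2(v)X+2P_1(v)X$ and $\delta_X=L(u,v)-L(v,u)$. Then $\delta_Xv=X$, $\|\delta_X\|\le5\|X\|$, and $i\delta_X$ is hermitian by polarization. Therefore
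\begin{equation}\label{eq curve}
\gamma_X(s)=\exp(s\delta_X)v\in\partial_E\quad(s\in\mathbb R),\qquad \gamma_X(0)=v,\quad\gamma_X'(0)=X.
\end{equation}
If $X=ih$ with $h\in E_2(v)_{sa}$, then $\delta_X$ acts on $E_2(v)$ as multiplication by $ih$. In this case $\gamma_X(s)=\exp(ish)$, computed in $E_2(v)$.\smallskip

Our first result describes the ball as seen from an atom.

\begin{proposition}\label{p param} Let $\varphi$ be an atom of $E$ with support $e\in W=E^{**}$. For $\alpha\in\mathbb C$ and $s\in\mathbb R$ with $|\alpha|^2+s^2=1$, and for $y\in W_1(e)$ and $z\in W_0(e)$ with $\|y+z\|\le1$, set
$$R(\alpha,s,y,z)=\alpha e+sy+z-\overline\alpha\,Q(y)e .$$
These elements are exactly the points of $\B_W$. Moreover,
\begin{equation}\label{eq Pyth}
|\varphi(x)|^2+\|P_1(e)x\|^2\le\|x\|^2\qquad(x\in W),
\end{equation}
with equality for every $x\in\partial_W$.
\end{proposition}

\begin{proof} By the Peirce rules, $L(y+z,e)$ sends $y+z$ to $Q(y)e\in W_0(e)$ and annihilates $W_0(e)$. Together with \eqref{eq Bergman} this gives
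$$g_{\alpha e}(y+z)=R(\alpha,s,y,z)\qquad(s>0).$$
Thus $R(\alpha,s,y,z)\in\B_W$ when $s>0$. The case $s=0$ follows by continuity, and the case $s<0$ from $\|-y+z\|=\|y+z\|$.\smallskip

Now let $x\in\B_W$ and $\alpha=\varphi(x)$. If $|\alpha|=1$, then $x=R(\alpha,0,0,P_0(e)x)$ by (F5). Suppose that $|\alpha|<1$. Since $\varphi\{x,e,u\}=\varphi(x)\varphi(u)$ for all $u$, the element $u=(I-\overline\alpha L(x,e))^{-1}x$ satisfies $\varphi(u)=\alpha/(1-|\alpha|^2)$. By \eqref{eq Bergman}, $\varphi$ vanishes at $x_0=g_{-\alpha e}(x)$. So $x_0=y+z$ with $y,z$ as in the statement, and $x=R(\alpha,s,y,z)$ with $s>0$. In both cases $P_1(e)x=sy$ and $\|y\|\le1$, which proves \eqref{eq Pyth}.\smallskip

For $x\in\partial_W$, equality is clear if $|\alpha|=1$. Otherwise $x_0\in\partial_W$, and the Peirce rules yield
$$0=P_2(e)B(x_0,x_0)e=e-2\{y,y,e\}+Q(y)^2e=B(y,y)e.$$
Hence $B(y,y)$ is not invertible, and $\|y\|=1$ by (F7).
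\end{proof}

We define the \emph{angle} $\theta(v,w)\in[0,\pi]$ between $v,w\in\partial_E$ by
$$\|v-w\|=2\sin\tfrac12\theta(v,w),\qquad\hbox{that is,}\qquad \cos\theta(v,w)=1-\tfrac12\|v-w\|^2.$$
Isometries preserve angles. The next result shows that the extreme boundary behaves much like a Euclidean sphere.

\begin{proposition}\label{p angle} Let $E$ be a JB$^*$-triple.
\begin{enumerate}[$(a)$]
\item If $v\in\partial_E$, $w\in\B_E$ and $\rho\in\Phi(w)$, then $\RE\rho(v)\ge1-\frac12\|v-w\|^2$.
\item For $a,b\in\partial_E$ there is a linear contraction $q$ from $E$ into the Hilbert space $\mathbb C^2$ such that $\|q(a)\|=\|q(b)\|=1$ and $\|q(a)-q(b)\|=\|a-b\|$.
\item $\theta$ is a complete metric on $\partial_E$ which induces the norm topology.
\end{enumerate}
\end{proposition}

\begin{proof} $(a)$ We may assume that $\rho$ is an atom, with support $e$. Then $P_1(e)w=0$, and Proposition \ref{p param} gives
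$$\|v-w\|^2\ge|\rho(v)-1|^2+\|P_1(e)v\|^2=|\rho(v)-1|^2+1-|\rho(v)|^2=2-2\RE\rho(v).$$

$(b)$ Choose an atom $\varphi$ with $\varphi(a-b)=\|a-b\|$, and let $e$ be its support. By (F5), $P_1(e)a=P_1(e)b=:y$. Take a functional $\chi$ of norm at most one on $E^{**}$ with $\chi(y)=\|y\|$. By Proposition \ref{p param}, the map $q(x)=(\varphi(x),\chi(P_1(e)x))$ has the required properties.\smallskip

$(c)$ Let $a,b,x\in\partial_E$, and take $q$ as in $(b)$. Since $\langle q(\cdot),q(a)\rangle\in\Phi(a)$, part $(a)$ gives $\RE\langle q(x),q(a)\rangle\ge\cos\theta(x,a)$, and likewise for $b$. So the unit vector $(q(x),\sqrt{1-\|q(x)\|^2})$ of $\mathbb C^2\oplus\mathbb R$ makes angles at most $\theta(x,a)$ and $\theta(x,b)$ with $(q(a),0)$ and $(q(b),0)$. The angle between the last two vectors is $\theta(a,b)$, and the triangle inequality follows. Finally, $\partial_E$ is closed and $\|v-w\|\le\theta(v,w)\le\frac\pi2\|v-w\|$.
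\end{proof}

By part $(a)$, the angular distance from $v$ to the set $\{w\in\partial_E:\varphi(w)=1\}$ is at least $\arccos\RE\varphi(v)$. For atoms this bound is exact, even though their supports need not belong to $E$.

\begin{proposition}\label{p distance} Let $\varphi$ be an atom, let $v\in\partial_E$ with $\varphi(v)\neq-1$, and let $\kappa>1$. Then there is $w\in\partial_E$ with $\varphi(w)=1$ and $\theta(v,w)\le\kappa\arccos\RE\varphi(v)$.
\end{proposition}

\begin{proof} Put $f=\arccos\RE\varphi$ on $\partial_E$. Ekeland's variational principle \cite{Eke} provides $w\in\partial_E$ such that
$$f(w)+\kappa^{-1}\theta(v,w)\le f(v),\qquad f(x)+\kappa^{-1}\theta(x,w)\ge f(w)\quad(x\in\partial_E).$$
It is enough to prove that $f(w)=0$. Suppose not. Then $0<f(w)<\pi$. Write $\varphi(w)=\alpha=r+i\tau$ and $\sigma=\sqrt{1-r^2}=\sin f(w)>0$. Differentiating the second inequality along the curves \eqref{eq curve} through $w$, we obtain
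\begin{equation}\label{eq slope}
\RE\varphi(X)\le\kappa^{-1}\sigma\|X\|\qquad(X\in\Tan_w).
\end{equation}
As $\Tan_w^{**}$ is canonically isometric to the weak$^*$ closure of $\Tan_w$ in $E^{**}$, the inequality holds on that closure too. By (F1), the closure is the kernel of $\Pi_w$ in $E^{**}$. In particular it contains
$$X=e-Q(w)e+i\tau w,$$
where $e$ is the support of $\varphi$.\smallskip

Write $w=R(\alpha,s,y,z)$ as in Proposition \ref{p param}. The Peirce rules give $Q(w)e=\alpha^2e+\alpha sy+s^2Q(y)e$, and consequently
$$X=(1-r\alpha)e-rsy+i\tau z-(1-r\overline\alpha)Q(y)e=\sigma\,R\Bigl(\frac{1-r\alpha}{\sigma},-\frac{rs}{\sigma},\,y,\,\frac{i\tau}{\sigma}z\Bigr).$$
The parameters on the right are admissible. Indeed, $|1-r\alpha|^2+r^2s^2=\sigma^2$ and $|\tau|\le\sigma$, while $\|y+\mu z\|\le1$ holds for $|\mu|=1$ by (F2), and hence for $|\mu|\le1$ by convexity. Thus $\|X\|\le\sigma$. Since $\RE\varphi(X)=\sigma^2$, this contradicts \eqref{eq slope}.
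\end{proof}

We now come to the substitute for convexity.

\begin{proposition}\label{p midpoints} Let $0<t<\frac\pi2$ and $\varepsilon>0$. Let $v,w_1,\ldots,w_n\in\partial_E$, and let $\varphi$ be an atom with $\varphi(v)=\varphi(w_j)=1$. Suppose that $\theta(v,w_j)\le t$ for all $j$. Then there are $a,b\in\partial_E$, at angle at most $t$ from $v$, such that
$$\theta(a,b)\ge2t,\qquad\theta(a,w_j)\le t+\varepsilon,\qquad\theta(b,w_j)\le t+\varepsilon\qquad(1\le j\le n).$$
\end{proposition}

\begin{proof} Let $e$ be the support of $\varphi$ and put $z_j=w_j-v$. Then $\|z_j\|\le2\sin\frac t2$, and $z_j\in(E^{**})_0(e)$ by (F5). By (F4), the element
$$k=\sum_{j=1}^nP_2(v)\{z_j,z_j,v\}$$
is positive in $E_2(v)$. The functional $\varphi=\varphi\circ P_2(v)$ is a state of this algebra, and $\varphi(k)=0$ because $\{z_j,z_j,v\}\in(E^{**})_0(e)$. Hence $\varphi(f(k))=f(0)$ for every continuous function $f$. For $m\in\mathbb N$ define, in $E_2(v)$,
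$$h_m=(v-mk)^+,\qquad a_m=\exp(-ith_m),\qquad b_m=\exp(ith_m).$$
By \eqref{eq curve}, $a_m,b_m\in\partial_E$. They are at angle at most $t$ from $v$, since $0\le h_m\le v$. Moreover $\varphi(a_m)=e^{-it}$ and $\varphi(b_m)=e^{it}$, so that $\theta(a_m,b_m)\ge2t$.\smallskip

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $V$ be the bidual of the ultrapower $E_{\mathcal U}$, and let $h=[h_m]_{\mathcal U}$. The positive elements $h$ and $k$ lie in an associative subalgebra of $V_2(v)$, and $h\circ k=0$ because $\|h_m\circ k\|\le1/m$. So the range projection $p\le v$ of $h$ satisfies $P_2(p)k=0$. As $v-p\in V_0(p)$, the Peirce rules give $P_2(p)\{z_j,z_j,v-p\}=0$. Therefore
$$\sum_{j=1}^nP_2(p)\{z_j,z_j,p\}=P_2(p)k=0,$$
and (F4) shows that every $z_j$ belongs to $V_0(p)$. On the other hand, $\exp(\pm ith)-v$ belongs to $V_2(p)$ and has norm at most $2\sin\frac t2$. By (F2),
$$\lim_{\mathcal U}\|\exp(\pm ith_m)-w_j\|=\|(\exp(\pm ith)-v)-z_j\|\le2\sin\tfrac t2 .$$
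Thus $a=a_m$ and $b=b_m$ serve for a suitable $m$.
\end{proof}

We can now prove that isometries carry atoms to atoms.

\begin{theorem}\label{t faces} Let $E$ and $F$ be JB$^*$-triples, and let $\Delta:O\to O'$ be a surjective isometry between relatively open subsets of $\partial_E$ and $\partial_F$. Every $c\in O$ has an open neighbourhood $U\subseteq O$ with the following property. For each atom $\varphi$ of $E$ taking the value $1$ at some point of $U$, there is an atom $\varphi'$ of $F$ such that
\begin{equation}\label{eq atoms}
\RE\varphi'(\Delta v)=\RE\varphi(v)\qquad(v\in U).
\end{equation}
Likewise, for each atom $\varphi'$ of $F$ taking the value $1$ at some point of $\Delta(U)$, there is an atom $\varphi$ of $E$ satisfying \eqref{eq atoms}.
\end{theorem}

\begin{proof} Choose $0<r<\frac14$ so that the open $\theta$-balls of radius $6r$ about $c$ and $\Delta c$ are contained in $O$ and $O'$, respectively. Let $U$ be the open $\theta$-ball of radius $r$ about $c$. Then $\Delta(U)$ is the corresponding ball about $\Delta c$, so the situation is symmetric and only the first assertion needs proof. Let $\varphi(v_0)=1$ with $v_0\in U$. Put $t=5r$ and
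$$G=\{w\in\partial_E:\varphi(w)=1,\ \theta(w,v_0)\le t\}\subseteq O.$$

We claim that some atom of $F$ equals $1$ on $\Delta(G)$. Given $w_1,\ldots,w_n\in G$ and a small $\varepsilon>0$, take $a,b$ as in Proposition \ref{p midpoints} with $v=v_0$. These points lie in $O$. Let $q:F\to\mathbb C^2$ be given by Proposition \ref{p angle}$(b)$ for $\Delta a$ and $\Delta b$, and set
$$\psi(x)=\frac{\langle q(x),q(\Delta a)+q(\Delta b)\rangle}{2\cos t}\qquad(x\in F).$$
Since $\|q(\Delta a)+q(\Delta b)\|^2=4-\|a-b\|^2\le4\cos^2t$, we have $\|\psi\|\le1$. By Proposition \ref{p angle}$(a)$,
$$\RE\psi(\Delta w_j)\ge\frac{\cos\theta(w_j,a)+\cos\theta(w_j,b)}{2\cos t}\ge\frac{\cos(t+\varepsilon)}{\cos t}\qquad(1\le j\le n).$$
Weak$^*$ compactness now shows that the weak$^*$ closed face $\bigcap_{w\in G}\Phi(\Delta w)$ is not empty. Any of its extreme points is an atom $\varphi'$ as claimed.\smallskip

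Let $v\in U$ and $1<\kappa<\frac32$, and write $\beta=\arccos\RE\varphi(v)$. Then $\beta\le\theta(v,v_0)<2r$. Proposition \ref{p distance} gives $w\in\partial_E$ with $\varphi(w)=1$ and $\theta(v,w)\le\kappa\beta<3r$. Hence $w\in G$, and
$$\RE\varphi'(\Delta v)\ge\cos\theta(\Delta v,\Delta w)\ge\cos(\kappa\beta).$$
Letting $\kappa\to1$, we get $\RE\varphi'(\Delta v)\ge\RE\varphi(v)$.\smallskip

The same argument, applied to $\Delta^{-1}$, $\Delta v_0$ and $\varphi'$, produces an atom $\varphi''\in\Phi(v_0)$ with
$$\RE\varphi''(v)\ge\RE\varphi'(\Delta v)\ge\RE\varphi(v)\qquad(v\in U).$$
Take $v=\exp(ish)$, where $h\in E_2(v_0)_{sa}$ and $s$ is small. The terms of order $s^2$ give $\varphi''(h^2)\le\varphi(h^2)$. So $\varphi-\varphi''$ is a positive functional on $E_2(v_0)$ vanishing at the unit. By (F3), $\varphi''=\varphi$, and \eqref{eq atoms} follows.
\end{proof}

\section{Synthesis by means of convex combinations of extreme points}

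To pass from \eqref{eq atoms} to a linear map, we need to know that open pieces of the extreme boundary are large in two senses. Here $\ell_1(U)$ denotes the real space of absolutely summable families indexed by $U$.

\begin{proposition}\label{p large} Let $U$ be a non-empty relatively open subset of $\partial_E$.
\begin{enumerate}[$(a)$]
\item The map $\ell_1(U)\to E$, $(t_v)\mapsto\sum_vt_vv$, is surjective.
\item If $x\in E$ and $\RE\varphi(x)=0$ for every atom $\varphi$ taking the value $1$ at some point of $U$, then $x=0$.
\end{enumerate}
\end{proposition}

\begin{proof} $(a)$ Pick $v\in U$ and a non-real unimodular $\lambda$ with $\lambda v\in U$. Since $E=E_1(v)\oplus E_2(v)$, there is $K$ such that each $x\in\B_E$ can be written as $X+\lambda Y$ with $X,Y\in\Tan_v$ of norm at most $K$. Fix $s>0$ so small that, for all such $X$ and $Y$, the points $\gamma_X(s)$ and $\lambda\gamma_Y(s)$ lie in $U$ and
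$$\Bigl\|x-\frac{\gamma_X(s)-v}{s}-\frac{\lambda\gamma_Y(s)-\lambda v}{s}\Bigr\|\le\frac12 .$$
This is possible because $\|\delta_X\|,\|\delta_Y\|\le5K$. Thus every point of $\B_E$ is within $\frac12$ of the image of the ball of radius $4/s$ in $\ell_1(U)$. Successive approximation gives surjectivity.\smallskip

$(b)$ Let $v\in U$. If $\varphi\in\Phi(v)$ is an atom, then $\overline\lambda\varphi\in\Phi(\lambda v)$, and $\lambda v\in U$ for unimodular $\lambda$ near $1$. Hence $\varphi(x)=0$, and (F3) gives $P_2(v)x=0$. We have shown that $x\in E_1(v)\subseteq\Tan_v$ for every $v\in U$. Fix $v$ and consider the curve $\gamma_x$ through it. For small $s$ we have $\{\gamma_x(s),\gamma_x(s),x\}=\frac12x$. Differentiation at $0$ gives $\{x,v,x\}+\{v,x,x\}=0$. The first summand lies in $E_0(v)=\{0\}$. So $\{x,x,v\}=0$, and $x=0$ by (F4).
\end{proof}

Everything is now in place for the main result.

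\begin{theorem}\label{t main} Let $E$ and $F$ be JB$^*$-triples. Let $O\subseteq\partial_E$ and $O'\subseteq\partial_F$ be non-empty relatively open sets, with $O$ connected. Then every surjective isometry $\Delta:O\to O'$ is the restriction of a unique surjective real linear isometry $T:E\to F$.
\end{theorem}

\begin{proof} Fix $c\in O$, and let $U=U_c$ be given by Theorem \ref{t faces}. By Proposition \ref{p large}$(a)$, the bounded operators
$$\Lambda:\ell_1(U)\to E,\quad (t_v)\mapsto\sum_vt_vv,\qquad\quad\Lambda':\ell_1(U)\to F,\quad(t_v)\mapsto\sum_vt_v\Delta v,$$
are surjective. Identity \eqref{eq atoms} says that $\RE\varphi'\circ\Lambda'=\RE\varphi\circ\Lambda$. By Theorem \ref{t faces} and Proposition \ref{p large}$(b)$, applied to $U$ and to $\Delta(U)$, the two operators have the same kernel. Hence there is a real linear isomorphism $T_c:E\to F$ with $T_c\Lambda=\Lambda'$. It agrees with $\Delta$ on $U$.\smallskip

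We show that $T_c$ is an isometry. Let $0<\|x\|<1$. The map
$$\Gamma(s,\tau)=g_{sx}(e^{i\tau}c)\qquad(|s|<\|x\|^{-1},\ \tau\in\mathbb R)$$
takes values in $\partial_E$ and satisfies $\Gamma(0,0)=c$. It is real analytic, by (F7) and the holomorphic functional calculus. Near $(0,0)$ its values lie in $U$, so there $y=T_c\Gamma(s,\tau)$ satisfies $\{y,y,y\}=y$. By analyticity, this identity holds for all $(s,\tau)$. In particular $\|T_c\Gamma(1,\tau)\|\le1$. The mean value property gives
$$x=g_x(0)=\frac1{2\pi}\int_0^{2\pi}\Gamma(1,\tau)\,d\tau,$$
and therefore $\|T_cx\|\le1$. Thus $\|T_c\|\le1$, and $\|T_c^{-1}\|\le1$ by symmetry.\smallskip

By Proposition \ref{p large}$(a)$, two bounded real linear maps which agree on a non-empty open subset of $\partial_E$ are equal. So $T_{c'}=T_c$ whenever $c'\in U_c$. As $O$ is connected, $T_c$ does not depend on $c$. The same remark gives uniqueness.
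\end{proof}

The unitaries of a unital C$^*$-algebra or JB$^*$-algebra form an open subset of its extreme boundary. Theorem \ref{t main} therefore contains the existence of real linear extensions from connected sets of unitaries, proved in \cite{HM,Hat,CP22,CEHMP}, and shows that an arbitrarily small connected open piece is enough.\smallskip

To treat the whole boundary we must understand its components.

\begin{proposition}\label{p path} Let $v\in\partial_E$, and let $p\in E$ be a non-zero tripotent such that $\min_{\rho\in\Phi(p)}\RE\rho(v)>-1$. Then $v$ can be joined by a path in $\partial_E$ to some $w\ge p$. Consequently, the components of $\partial_E$ are open, and points in different components are at distance exactly $2$.
\end{proposition}

\begin{proof} Write $P_j=P_j(p)$, and choose $\eta\in[0,1)$ with $\RE\rho(v)\ge-\eta$ for all $\rho\in\Phi(p)$. For $0\le s<1$, let $u=P_2(I+sL(v,p))^{-1}v$. The Peirce rules give
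$$u+s\{P_2v,p,u\}=P_2v.$$
If $u\ne0$, take $\chi\in\Phi(u/\|u\|)$. The functional $x\mapsto\chi\{P_2x,p,u\}/\|u\|$ belongs to $\Phi(p)$. Applying $\chi$ to the displayed equation, we get $(1-\eta)\|u\|\le1$. By \eqref{eq Bergman},
$$P_2\,g_{sp}(v)=sp+(1-s^2)u\longrightarrow p\qquad(s\to1).$$
After moving $v$ along the path $g_{sp}(v)$, we may thus assume that $\|P_2v-p\|<\frac13$.\smallskip

For $0\le s\le1$, the inverse of $I+sL(p,p)$ has norm at most $3$, so $I+sL(P_2v,p)$ is invertible. This operator commutes with the Peirce projections, whereas $L(P_1v,p)$ lowers the Peirce index and $L(P_0v,p)=0$. Hence $I+sL(v,p)$ is block triangular and invertible for all $s\in[0,1]$. By \eqref{eq Bergman}, $g_{sp}(v)$ converges as $s\to1$ to
$$w=p+P_0(I+L(v,p))^{-1}v.$$
This point belongs to the closed set $\partial_E$, and $w\ge p$.\smallskip

Finally, suppose that $p\in\partial_E$ and $\|v-p\|<2$. The hypothesis then holds by Proposition \ref{p angle}$(a)$, and $w=p$ because $E_0(p)=\{0\}$.
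\end{proof}

\begin{corollary}\label{c global} Let $E$ and $F$ be JB$^*$-triples with $\partial_E\neq\emptyset$.
\begin{enumerate}[$(a)$]
\item A bijection $\Delta:\partial_E\to\partial_F$ is an isometry if and only if, on each component $C$ of $\partial_E$, it agrees with a surjective real linear isometry $T_C:E\to F$.
\item $\partial_E$ and $\partial_F$ are isometric if and only if $E$ and $F$ are isometrically isomorphic as real Banach spaces.
\item All surjective isometries from $\partial_E$ onto the extreme boundary of a JB$^*$-triple have real linear isometric extensions if and only if $\partial_E$ is connected.
\end{enumerate}
\end{corollary}

\begin{proof} A surjective isometry maps components onto components, and these are open. So Theorem \ref{t main} gives the necessity in $(a)$. Conversely, each $T_C$ maps $C$ onto a component of $\partial_F$. Different components have different images, and the distances between them equal $2$ on both sides. This proves $(a)$, from which $(b)$ and the ``if'' part of $(c)$ follow.\smallskip

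Suppose that $\partial_E$ has a component $C\ne\partial_E$. Then $-C=C$, as one sees from the paths $e^{i\tau}v$. The map which equals $-I$ on $C$ and $I$ elsewhere is an isometry by $(a)$. It has no bounded real linear extension, by Proposition \ref{p large}$(a)$.
\end{proof}

\begin{corollary}\label{c Cstar} Two unital C$^*$-algebras are Jordan $^*$-isomorphic if and only if their extreme boundaries are isometric. For a von Neumann algebra $M$, all surjective isometries from $\partial_M$ onto the extreme boundary of a von Neumann algebra have real linear isometric extensions if and only if $M$ is finite.
\end{corollary}

\begin{proof} The surjective real linear isometries between unital C$^*$-algebras are the maps $x\mapsto u(pJ(x)+(1-p)J(x)^*)$, where $u$ is unitary, $p$ is a central projection and $J$ is a Jordan $^*$-isomorphism (see \cite{Dang}). This gives the first statement. If $M$ is finite, $\partial_M$ is the unitary group, which is connected. Otherwise $M$ contains a non-unitary isometry, and the unitary group is a proper open and closed subset of $\partial_M$. The proof of Corollary \ref{c global}$(c)$ then gives an isometry of $\partial_M$ with no extension.
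\end{proof}

We finish by showing that the remaining tripotents tie the components together. Let $\Tri(M)$ denote the set of all tripotents of $M$, including $0$. We need two more known facts. In a JBW$^*$-triple, every tripotent is dominated by an extreme point of the ball \cite[Lemma 3.12]{Horn}. Surjective real linear isometries between JB$^*$-triples preserve cubes, and hence tripotents \cite{Dang}.

\begin{theorem}\label{t tripotents} Let $M$ and $N$ be JBW$^*$-triples. Every surjective isometry $\Delta:\Tri(M)\to\Tri(N)$ is the restriction of a unique surjective real linear isometry from $M$ onto $N$. In particular, this applies to the sets of partial isometries of two von Neumann algebras.
\end{theorem}

\begin{proof} A tripotent $v$ fails to be extreme if and only if there are tripotents $a,b$ with $\|a-b\|=2$, $\|a-v\|\le1$ and $\|b-v\|\le1$. Indeed, if $v$ is not extreme, take $v\pm u$, where $u\in M_0(v)$ is a non-zero tripotent. If $v$ is extreme and such $a,b$ exist, take $\rho\in\Phi(a)\cap\Phi(-b)$. Proposition \ref{p angle}$(a)$ then gives both $\RE\rho(v)\ge\frac12$ and $-\RE\rho(v)\ge\frac12$, which is absurd. It follows that $\Delta(\partial_M)=\partial_N$, and Corollary \ref{c global} provides an isometry $T_C$ for each component $C$ of $\partial_M$.\smallskip

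Let $D(C)$ be the set of tripotents dominated by some element of $C$. We claim that $\Delta=T_C$ on $D(C)$. The map $\Delta_0=T_C^{-1}\Delta$ is a surjective isometry of $\Tri(M)$ which fixes $C$ pointwise. Let $v\le w\in C$, and put $u=w-v$ and $z=\Delta_0v$. The four points $\lambda v\pm u$, with $\lambda\in\{e^{i\pi/3},e^{-i\pi/3}\}$, are exponentials in $M_2(w)$ and therefore lie in $C$. They are within distance $1$ of $v$, and hence of $z$. So each $\rho\in\Phi(z)$ satisfies $\RE\rho(\lambda v\pm u)\ge\frac12$, by Proposition \ref{p angle}$(a)$. The average of the four points is $\frac12v$, whence $\rho(v)=1$. By (F3), $P_2(z)v=z$ and $z\le v$. In particular $z\in D(C)$, and the same argument for $\Delta_0^{-1}$ gives $v\le z$. This proves the claim.\smallskip

Since the sets $D(C)$ cover $\Tri(M)$, it remains to see that $S=T_{C'}^{-1}T_C$ is the identity for any two components $C,C'$. Let $\varphi$ be an atom. Each component is symmetric, so it contains a point at which $\RE\varphi\ge0$. By Propositions \ref{p distance} and \ref{p path}, there are $w\in C$ and $w'\in C'$ with $\varphi(w)=\varphi(w')=1$. In the JBW$^*$-algebra $M_2(w)$, let $a$ be the real part of $P_2(w)w'$, and let $p$ be the spectral projection of $a$ for the interval $[0,1]$. Since $a\le p\le w$ in this algebra and $\varphi(a)=1$, we have $\varphi(p)=1$. Moreover, for $\rho\in\Phi(p)$,
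$$\RE\rho(w')=\rho(a)=\rho(P_2(p)a)\ge0.$$
Proposition \ref{p path} shows that $p\in D(C')$. All projections of $M_2(p)$ thus lie in $D(C)\cap D(C')$, and by the claim they are fixed by $S$.\smallskip

Write $\RE\varphi\circ S=\RE\rho$ with $\rho\in\B_{M^*}$. Then $\rho$ and $\varphi$ belong to $\Phi(p)$ and agree on the projections of $M_2(p)$. The spectral theorem and (F3) give $\rho=\varphi$. As $\varphi$ was an arbitrary atom, $S=I$. Uniqueness follows from Theorem \ref{t main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C.A. Akemann, J. Anderson, G.K. Pedersen, Excising states of C$^*$-algebras, \emph{Canad. J. Math.} \textbf{38} (1986), 1239--1260.

\bibitem{BT} T. Barton, R.M. Timoney, Weak$^*$-continuity of Jordan triple products and its applications, \emph{Math. Scand.} \textbf{59} (1986), 177--191.

\bibitem{BKU} R. Braun, W. Kaup, H. Upmeier, A holomorphic characterization of Jordan C$^*$-algebras, \emph{Math. Z.} \textbf{161} (1978), 277--290.

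\bibitem{CEHMP} M. Cueto-Avellaneda, Y. Enami, D. Hirota, T. Miura, A.M. Peralta, Surjective isometries between unitary sets of unital JB$^*$-algebras, \emph{Linear Algebra Appl.} \textbf{643} (2022), 39--79.

\bibitem{CP20} M. Cueto-Avellaneda, A.M. Peralta, The Mazur--Ulam property for commutative von Neumann algebras, \emph{Linear Multilinear Algebra} \textbf{68} (2020), 337--362.

\bibitem{CP22} M. Cueto-Avellaneda, A.M. Peralta, Can one identify two unital JB$^*$-algebras by the metric spaces determined by their sets of unitaries?, \emph{Linear Multilinear Algebra} \textbf{70} (2022), 7702--7727.

\bibitem{Dang} T. Dang, Real isometries between JB$^*$-triples, \emph{Proc. Amer. Math. Soc.} \textbf{114} (1992), 971--980.

\bibitem{DKW} C. Davis, W.M. Kahan, H.F. Weinberger, Norm-preserving dilations and their applications to optimal error bounds, \emph{SIAM J. Numer. Anal.} \textbf{19} (1982), 445--469.

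\bibitem{Din} S. Dineen, Complete holomorphic vector fields on the second dual of a Banach space, \emph{Math. Scand.} \textbf{59} (1986), 131--142.

\bibitem{Ding} G.G. Ding, The 1-Lipschitz mapping between the unit spheres of two Hilbert spaces can be extended to a real linear isometry of the whole space, \emph{Sci. China Ser. A} \textbf{45} (2002), 479--483.

\bibitem{Eke} I. Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} \textbf{47} (1974), 324--353.

\bibitem{FP} F.J. Fern\'andez-Polo, A.M. Peralta, On the extension of isometries between the unit spheres of von Neumann algebras, \emph{J. Math. Anal. Appl.} \textbf{466} (2018), 127--143.

\bibitem{FR85} Y. Friedman, B. Russo, Structure of the predual of a JBW$^*$-triple, \emph{J. Reine Angew. Math.} \textbf{356} (1985), 67--89.

\bibitem{FR86} Y. Friedman, B. Russo, The Gelfand--Naimark theorem for JB$^*$-triples, \emph{Duke Math. J.} \textbf{53} (1986), 139--148.

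\bibitem{Har} L.A. Harris, Banach algebras with involution and M\"obius transformations, \emph{J. Funct. Anal.} \textbf{11} (1972), 1--16.

\bibitem{Hat} O. Hatori, Isometries of the unitary groups in C$^*$-algebras, \emph{Studia Math.} \textbf{221} (2014), 61--86.

\bibitem{HM} O. Hatori, L. Moln\'ar, Isometries of the unitary groups and Thompson isometries of the spaces of invertible positive elements in C$^*$-algebras, \emph{J. Math. Anal. Appl.} \textbf{409} (2014), 158--167.

\bibitem{Horn} G. Horn, Characterization of the predual and ideal structure of a JBW$^*$-triple, \emph{Math. Scand.} \textbf{61} (1987), 117--133.

\bibitem{Kaup} W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, \emph{Math. Z.} \textbf{183} (1983), 503--529.

\bibitem{KU} W. Kaup, H. Upmeier, Jordan algebras and symmetric Siegel domains in Banach spaces, \emph{Math. Z.} \textbf{157} (1977), 179--200.

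\bibitem{Mank} P. Mankiewicz, On extension of isometries in normed linear spaces, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{20} (1972), 367--371.

\bibitem{Mori} M. Mori, Isometries between projection lattices of von Neumann algebras, \emph{J. Funct. Anal.} \textbf{276} (2019), 3511--3528.

\bibitem{MO} M. Mori, N. Ozawa, Mankiewicz's theorem and the Mazur--Ulam property for C$^*$-algebras, \emph{Studia Math.} \textbf{250} (2020), 265--281.

\bibitem{OAI} OpenAI, A positive solution to Tingley's problem, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Per15} A.M. Peralta, Positive definite hermitian mappings associated with tripotent elements, \emph{Expo. Math.} \textbf{33} (2015), 252--258.

\bibitem{Per23} A.M. Peralta, Preservers of triple transition pseudo-probabilities in connection with orthogonality preservers and surjective isometries, \emph{Results Math.} \textbf{78} (2023); arXiv:2208.01464.

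\bibitem{Ting} D. Tingley, Isometries of the unit sphere, \emph{Geom. Dedicata} \textbf{22} (1987), 371--378.

\end{thebibliography}

\end{document}
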